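# Quantum Interactive Batch Verification via Private Information Retrieval

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the quantum query model, a verifier can check $m$ statements by receiving all $m$ witnesses and searching them for an invalid one. Bun, Juvekar, and King showed that a QMA proof cannot in general be much shorter. We show that quantum interaction gives a quadratic saving whenever witnesses are classical and unique. Communication and queries are then both $m^{1/2+o(1)}$ times the cost of one statement, and the exponent is optimal for each.

The same protocol verifies every logspace-uniform NC function of $n$ bits at total cost $n^{1/2+o(1)}$. This is tight for parity, surjectivity, and $k$-element distinctness, and it answers a question of Wood. It also gives quantum interactive proofs of proximity for NC of cost $n^{1/3+o(1)}$, improving $\widetilde O(n^{2/5})$ and matching a conditional lower bound. Our main tool lets a verifier query a table held by an untrusted prover in superposition, using subpolynomial communication per query.

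## 1 Introduction

A client has outsourced $m$ computations and wants assurance that not one of them went wrong. The server could send a witness for each. A quantum client can look through these quickly, since Grover search finds an invalid witness with $O(\sqrt m)$ checks. But if the client makes only $\sqrt m$ checks, must it still receive $m$ witnesses?

Classical interaction is known to help with such *batch verification* for UP, where witnesses are unique [RRR16, RRR18, RR20]. Those protocols arithmetize the circuit that checks a witness. They therefore do not apply when the check queries an oracle or is a quantum computation. Quantum batch proofs were considered by Nassar and Ramachandran [NR25], who related them to witness indistinguishability.

We work in the query model. The verifier has superposition access to an input and exchanges qubits with an untrusted prover. A protocol is charged for its communication $c$ and its queries $q$, and $\mathsf{QIP}^{\mathsf{dt}}(f)$ denotes the least $c+q$ needed to verify $f$. A QMA protocol is the case of a single message from the prover. Batch verifying $f$ means verifying
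$$(\mathsf{AND}_m\circ f^m)(x_1,\dots,x_m)=f(x_1)\wedge\dots\wedge f(x_m).$$

If one copy of $f$ needs a witness of length $w$ and $q_0$ queries, the baseline protocol has $c=mw$ and $q=O(\sqrt m\,q_0)$. Bun, Juvekar, and King [BJK26] asked when it can be beaten. They proved that a QMA protocol with at most $m-3$ witness qubits makes $\Omega(\mathrm{adeg}(f))$ queries, where $\mathrm{adeg}$ is approximate degree.

Our main result is that interaction beats the baseline for every $f$ with unique witnesses.

**Theorem 1.1 (Informal).** *Suppose each true input of $f$ has a unique classical witness of length $w\le m^{O(1)}$, checkable with $q_0$ quantum queries. Then $\mathsf{AND}_m\circ f^m$ has a quantum interactive protocol with*
$$c=w\cdot m^{1/2+o(1)}\qquad\text{and}\qquad q=q_0\cdot m^{1/2+o(1)}.$$

Soundness is unconditional, and the checker is used as a black box. The verifier runs in polynomial time apart from its calls to the checker, and the honest prover does so given the witnesses. The theorem thus also gives statistically sound batch proofs for unique-witness QCMA in the standard model.

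Neither exponent can be improved. Take $f$ to be search for a unique marked item among $m^C$, for a large constant $C$. Every interactive protocol then needs $\Omega(\sqrt m)$ queries. Even with $m^{C/2-2}$ queries, it needs $\Omega(\sqrt m)$ qubits of communication, and a QMA protocol needs more than $m$ (Theorem 4.4).

Theorem 1.1 follows from a general simulation.

**Theorem 1.2 (Informal).** *A quantum algorithm that makes $T$ queries to a table $y\in\{0,1\}^N$ can be run by a verifier against an untrusted prover holding $y$, with $T\cdot N^{o(1)}$ qubits of communication. The verifier is left with classical claims about the multilinear extension of $y$. A prover who changes the outcome must, with high probability, make a false claim.*

An input bit is its own unique witness, so the simulation also applies to single functions.

**Theorem 1.3.** *Every $f$ on $n$ bits in logspace-uniform NC has $\mathsf{QIP}^{\mathsf{dt}}(f)\le n^{1/2+o(1)}$. For parity, surjectivity, and $k$-element distinctness with constant $k\ge2$,*
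$$\mathsf{QIP}^{\mathsf{dt}}(f)=n^{1/2\pm o(1)}.$$

For parity, the best previous protocol was the QMA protocol of cost $O(n^{2/3})$ due to Dall'Agnol, Gur, Roy Moulik, and Thaler [DGRT22]. Wood [Woo26] proved a lower bound of $\Omega(\sqrt n)$ and asked whether quantum interaction can improve on that protocol at all.

### 1.1 Technical Overview

The natural starting point is distributed Grover search [BCW98]. The verifier sends an index $j$ in superposition, and the prover attaches the $j$th witness. The verifier checks it and returns it to be erased. After $O(\sqrt m)$ iterations, an invalid witness should be found.

This protocol is not sound. A prover who knows the false index $j^*$ can measure, in each iteration, whether $j=j^*$. Each measurement disturbs the state with probability about $1/m$, yet together they prevent all amplification. Search with a faulty oracle fails for a similar reason [RS08]. We must therefore stop the prover from acting on one index without disturbing the others. We do so in three steps.

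First, we mask the index with the two-server private information retrieval (PIR) scheme of Dvir and Gopi [DG16]. In this scheme, entry $s$ of a table is determined by short answers to two queries, $a$ and $a+u(s)$. Here $a$ is random and $u(s)$ lists the monomials in $s$ of degree at most $d=O(\sqrt{\log N})$. Our one prover plays both servers. It answers $a+u(s)$ in superposition, gives that query back, and only then learns $a$. If its answers are correct, the only thing it can do to the index is apply phases $(-1)^{p(s)}$ with $\deg p\le d$.

Second, we encode the index so that these phases are detected. Each entry is repeated throughout a Hamming ball of radius $d$, and the verifier queries the uniform superposition over the ball. A nonconstant polynomial of degree at most $d$ is nonconstant on *every* such ball. The verifier can therefore test for tampering after each lookup without disturbing the search. Combining a random mask with an error-detecting code follows the pattern of quantum authentication [BCG+02].

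Third, we force the answers to be correct. A sumcheck protocol, run in superposition, reduces each answer to a classical claim that is independent of the query. We check these claims by the checksum method of Reingold, Rothblum, and Rothblum [RRR16, RRR18]. A short checksum sent at the outset singles out at most one table close to the true witnesses. A classical proof of proximity at the end holds the prover to that table. This is the step that uses uniqueness.

Single-server quantum PIR needs linear communication against a server who may hold a superposition of tables [BB15]. Sublinear schemes exist when the server's table is classical [LeG12, ABC+19]. The third step is what keeps our prover to a single table.

### 1.2 Consequences for Proofs of Proximity

In a proof of proximity, the verifier need only reject inputs that are far from a property. For logspace-uniform NC, classical protocols achieve total cost $\widetilde O(\sqrt n)$ [RVW13, RR20]. Wood [Woo26] obtained $\widetilde O(n^{2/5})$ with a quantum verifier. Under a cryptographic assumption, he also ruled out $o(n^{1/3})$ for polynomial-time verifiers. Inserting our parity protocol into his reduction gives $n^{1/3+o(1)}$ (Theorem 5.2).

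### 1.3 Open Questions

- Is uniqueness necessary? We do not know whether $\mathsf{AND}_m\circ\mathsf{OR}_n^m$, for large $n$, can be verified with $o(m)$ communication and few queries.
- Can unique *quantum* witnesses be batched?
- Can the factor $m^{o(1)}$ be made polylogarithmic, and are about $\sqrt m$ rounds needed?
- Our protocols are interactive, and they do not settle the questions of [BJK26] about QMA complexity. How far is the QMA complexity of element distinctness from $\sqrt n$?

## 2 Preliminaries

We write $[n]=\{1,\dots,n\}$ and identify $1$ with "true". Distance between strings is Hamming distance. A *contraction* is a linear map of operator norm at most one, possibly between different spaces. Boolean functions may be partial, and size parameters are assumed sufficiently large.

Surjectivity asks whether a list of $L$ numbers from $[L/2]$ contains every value. The $k$-element distinctness function asks whether a list of $L$ numbers from $[L]$ contains no value $k$ times. Both have $n=\Theta(L\log L)$ input bits. The function $\mathsf{UOR}_n$ is $\mathsf{OR}_n$ under the promise that at most one bit is $1$.

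### 2.1 Polynomials

**Fact 2.1** ([BBR94]). *For a prime $\pi$ and a fixed $t\in\{0,1\}^k$, the indicator that $\pi^e$ divides $\mathrm{dist}(s,t)$ is a polynomial in $s\in\{0,1\}^k$ over $\mathbb F_\pi$ of degree less than $\pi^e$.*

Indeed, by Lucas' theorem it equals $\prod_{i<e}\bigl(1-\binom{\mathrm{dist}(s,t)}{\pi^i}^{\pi-1}\bigr)$.

**Fact 2.2.** *A multilinear polynomial over $\mathbb F_2$ of degree at most $d$ that is constant on a Hamming ball of radius $d$ is constant.*

To see this, translate the center to $0$ and subtract the constant. If any monomial remained, the polynomial would be nonzero at the indicator vector of a minimal one.

**Theorem 2.3** ([NS94]). *A real polynomial that approximates $\mathsf{AND}_m$ to within $0.4$ on $\{0,1\}^m$ has degree $\Omega(\sqrt m)$.*

### 2.2 Quantum interactive protocols

The verifier accesses the input through $|i,b\rangle\mapsto|i,b\oplus x_i\rangle$. The prover knows $x$ and is computationally unbounded. The parties share no prior entanglement, and they exchange qubits on a fixed schedule. Messages described as classical are measured on arrival.

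A protocol verifies $f$ if some prover is accepted with probability at least $2/3$ when $f(x)=1$, and every prover is accepted with probability at most $1/3$ when $f(x)=0$. Sequential repetition with a majority vote reduces both errors.

**Theorem 2.4** ([HMW03]). *The AND of $m$ bits, each computed by a bounded-error quantum subroutine, can be computed with bounded error using $O(\sqrt m)$ calls to the subroutines and their inverses.*

**Fact 2.5** ([BBBV97]; see [Woo26]). *Suppose a true input of $f$ can be made false by changing any one of $B$ disjoint blocks. Then every interactive protocol for $f$ makes $\Omega(\sqrt B)$ queries.*

This follows by fixing the honest prover for that input and applying the hybrid argument to the resulting query algorithm.

### 2.3 Sumcheck and proofs of proximity

Let $\mathbb F$ be a field of characteristic $3$ with $N^6\le|\mathbb F|<3N^6$, and let $\ell=\lceil\log_2N\rceil$. We pad $y\in\{0,1\}^N$ with zeros and write $\widetilde y:\mathbb F^\ell\to\mathbb F$ for its multilinear extension. A *claim* is a pair $(r,\beta)\in\mathbb F^\ell\times\mathbb F$. It is *true for $y$* if $\widetilde y(r)=\beta$.

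Suppose the verifier knows vectors $g_1,\dots,g_N\in\mathbb F_3^{h'}$, and the prover asserts that $\sum_i y_ig_i=\alpha$. The sumcheck protocol [LFKN92] for $\widetilde y\cdot\widetilde g$ has $\ell$ rounds. In round $e$, the prover sends $h'$ univariate quadratic polynomials, and the verifier replies with a uniform $r_e\in\mathbb F$. Finally, the prover sends $\beta\in\mathbb F$. The verifier performs the usual consistency checks, using $\beta$ in place of $\widetilde y(r)$, and records the claim $(r,\beta)$.

**Fact 2.6.** *The honest prover always passes, with $\beta=\widetilde y(r)$. For every $y$ and every prover,*
$$\Pr\Bigl[\alpha\ne\textstyle\sum_i y_ig_i,\ \text{the checks pass, and }\beta=\widetilde y(r)\Bigr]\le 2\ell/|\mathbb F|.$$

It will matter that the honest claim does not depend on the vectors $g_i$.

We also use the following classical result.

**Theorem 2.7** ([RVW13]; for pair languages see [RRR18, RR20]). *Let $\mathcal L$ be a logspace-uniform NC language of pairs $(e,y)$, where $|y|=N$ and $|e|\le N^{O(1)}$. Let $1\le D\le N$. There is a public-coin protocol, in which the verifier knows $e$ and queries $y$, with the following properties.*

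1. *If $(e,y)\in\mathcal L$, the honest prover is always accepted.*
2. *If no $y'$ within distance $D$ of $y$ has $(e,y')\in\mathcal L$, every prover is accepted with probability at most $1/20$.*
3. *The communication is $D\cdot N^{o(1)}$. The verifier makes $(N/D)\cdot N^{o(1)}$ queries, all after the interaction. Both parties run in polynomial time.*

## 3 Quantum Queries to a Prover's Table

In this section we prove Theorem 1.2. For a table $y\in\{0,1\}^N$, we implement
$$O_y:|i,b\rangle\mapsto|i,b+y_i\rangle,\qquad i\in[N],\ b\in\mathbb F_3.$$
Three uses of $O_y$ simulate an ordinary query to $y$.

Let $k=2\ell$. Let $M_2$ and $M_3$ be the least powers of $2$ and of $3$ that exceed $\sqrt k$, and put $d=M_2-1$. For $s\in\{0,1\}^k$, define two vectors:

- $u(s)\in\mathbb F_2^h$ lists the values at $s$ of all multilinear monomials of degree less than $M_2$;
- $u'(s)\in\mathbb F_3^{h'}$ lists those of degree less than $M_3$.

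Both $h$ and $h'$ are $k^{O(\sqrt k)}=N^{o(1)}$. We identify $p\in\mathbb F_2^h$ with the polynomial $p(s)=\langle p,u(s)\rangle$.

A ball of radius $d$ in $\{0,1\}^k$ has exactly $h$ points. Since $2^k\ge N^2$ and a ball of radius $2d$ has $N^{o(1)}$ points, we can greedily choose disjoint balls $B_1,\dots,B_N$ of radius $d$.

The first lemma is the scheme of [DG16], built on the matching vectors of [Gro00]. We use the simplified form of [ABL25], with each entry repeated over a ball.

**Lemma 3.1.** *There are maps $g_i:\mathbb F_2^h\to\mathbb F_3^{h'}$ and signs $\sigma(a,s)\in\{\pm1\}$, independent of $y$, such that $A_y(z)=\sum_i y_ig_i(z)$ satisfies*
$$\sigma(a,s)\,\bigl\langle u'(s),\,A_y(a+u(s))-A_y(a)\bigr\rangle=y_i\tag{1}$$
*for all $a\in\mathbb F_2^h$, $i\in[N]$, and $s\in B_i$.*

*Proof.* Let $P(s,t)$ and $P'(s,t)$ indicate that $\mathrm{dist}(s,t)$ is divisible by $M_2$ and by $M_3$, respectively. These moduli are coprime and $M_2M_3>k$, so $P(s,t)P'(s,t)$ indicates that $s=t$. By Fact 2.1, there are vectors $v(t)$ and $v'(t)$ with
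$$P(s,t)=\langle u(s),v(t)\rangle\ \text{ in }\mathbb F_2,\qquad P'(s,t)=\langle u'(s),v'(t)\rangle\ \text{ in }\mathbb F_3.$$
Define
$$\sigma(a,t)=(-1)^{\langle a,v(t)\rangle},\qquad g_i(z)=\sum_{t\in B_i}\sigma(z,t)\,v'(t).$$
For $P\in\{0,1\}$ we have $(-1)^P-1=P$ in $\mathbb F_3$. The inner product in (1) is therefore
$$\sum_{i'}y_{i'}\sum_{t\in B_{i'}}\sigma(a,t)\,P(s,t)P'(s,t)=\sigma(a,s)\,y_i.\qquad\square$$

**The lookup protocol.** The verifier holds registers $|i,b\rangle$, which may be entangled with its workspace.

1. It replaces $|i\rangle$ by $|B_i\rangle=h^{-1/2}\sum_{s\in B_i}|s\rangle$.
2. It samples a secret uniform $a\in\mathbb F_2^h$. It computes $z=a+u(s)$ into a new register $\mathsf Z$ and sends $\mathsf Z$ to the prover.
3. The prover sends a value $\alpha$, and the parties run sumcheck for the assertion $A_y(z)=\alpha$. The challenges $r$ and the final message $\beta$ are classical. The verifier keeps $\alpha$ and the polynomials unmeasured. It measures only whether the checks pass, rejects if they do not, and records $(r,\beta)$.
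4. It adds $\sigma(a,s)\langle u'(s),\alpha\rangle$ to $b$.
5. It returns $\alpha$ and the polynomials. The prover erases them and returns $\mathsf Z$. The verifier subtracts $a+u(s)$ from $\mathsf Z$, measures it, and rejects unless the result is zero.
6. It announces $a$. The prover sends a classical $\alpha'$, and the parties run classical sumcheck for $A_y(a)=\alpha'$. The verifier rejects if the checks fail. Otherwise it records the claim and subtracts $\sigma(a,s)\langle u'(s),\alpha'\rangle$ from $b$.
7. It measures whether the register holding $s$ lies in the span of $|B_1\rangle,\dots,|B_N\rangle$, and rejects if not. It then undoes Step 1.

One lookup communicates $O(h+h'\log^2N)=N^{o(1)}$ qubits.

The honest prover computes and erases its messages reversibly, controlled on $\mathsf Z$. Its message $\beta=\widetilde y(r)$ does not depend on $z$, so measuring it causes no disturbance. By (1), an honest lookup implements $O_y$ exactly, never rejects, and produces two true claims.

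We now fix a table $y$ and an arbitrary prover, and describe the execution by a single vector. Purify the prover. Replace each coin by a register in uniform superposition, and each measurement by a copy of its outcome into a fresh register. Wherever the verifier may reject, apply the projector onto not rejecting. The squared norm of the vector is then the probability of survival so far. Let $\mathsf E$ consist of the prover's memory and all registers created by lookups, other than $s$.

The *refereed execution for $y$* applies two further projectors at the end of each sumcheck. The first requires that the claim be true for $y$. The second requires that the asserted value be correct, meaning $\alpha=A_y(z)$ in Step 3 and $\alpha'=A_y(a)$ in Step 6. We analyze this execution first, and remove the referee in Theorem 3.4.

For $p\in\mathbb F_2^h$, define
$$|\widehat p\rangle=2^{-h/2}\sum_a(-1)^{\langle p,a\rangle}|a\rangle,\qquad \Lambda_p=\sum_{i}\Bigl(\frac1h\sum_{s\in B_i}(-1)^{p(s)}\Bigr)|i\rangle\langle i|.$$
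The vectors $|\widehat p\rangle$ form an orthonormal basis of the register holding the mask $a$. Let
$$R=\sum_p\Lambda_p\otimes|\widehat p\rangle\langle\widehat p|.$$

**Lemma 3.2.** *In the refereed execution, each lookup acts as $C'R\,(O_y\otimes C)$, where $C$ and $C'$ are contractions acting only on $\mathsf E$.*

*Proof.* Fix basis values $s\in B_i$ and $a$, and let $z=a+u(s)$. Apart from the addition in Step 4, Steps 2–5 depend on $s$ and $a$ only through $z$. This includes the sumcheck tests, the referee's projectors, and the test on $\mathsf Z$.

After the referee's projection, $\alpha$ equals $A_y(z)$. The addition in Step 4 is then determined by $s$ and $a$, so it does not act on $\mathsf E$. Hence Steps 2–5 perform this addition and apply a contraction $K(z)$ to the part of $\mathsf E$ outside the mask register. In the same way, Step 6 performs its subtraction and applies a contraction $K'(a)$. By (1), the net change to $b$ is $y_i$.

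Set
$$C=2^{-h/2}\sum_a|a\rangle\otimes K(a),\qquad C'=\sum_a|a\rangle\langle a|\otimes K'(a).$$
Both are contractions. Steps 2–6 send $|s,b\rangle\otimes\xi$ to
$$|s,b+y_i\rangle\otimes C'\Bigl(2^{-h/2}\sum_a|a\rangle\otimes K(a+u(s))\,\xi\Bigr).$$
The vector in parentheses is $C\xi$ with its mask register shifted by $u(s)$. That shift multiplies $|\widehat p\rangle$ by $(-1)^{p(s)}$. Because the balls are disjoint, Steps 1 and 7 preserve $i$ and average this sign over $s\in B_i$. This gives $R$. $\square$

The next lemma shows that a prover cannot change an algorithm's outcome without a noticeable risk of rejection. The bound does not depend on the number of lookups.

**Lemma 3.3.** *Let $\mathcal A$ be a quantum algorithm that accepts with probability at most $1/4$ when given $O_y$. Run $\mathcal A$ on fresh registers with refereed lookups in place of $O_y$, starting from any unit vector in $\mathsf E$. The probability that the run survives and $\mathcal A$ accepts is at most $1-1/(8h)$.*

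*Proof.* Let $\Pi$ project the current mask register onto the span of those $|\widehat p\rangle$ with $p$ nonconstant. It commutes with $R$.

If $p$ is constant, then $\Lambda_p=\pm I$. So $R(I-\Pi)$ acts only on $\mathsf E$, and $R$ preserves norms on the range of $I-\Pi$. If $p$ is nonconstant, Fact 2.2 shows that it takes both values on every $B_i$, so $\|\Lambda_p\|\le1-2/h$. For every vector $\phi$, it follows that
$$\|\phi\|^2-\|R\phi\|^2\ge\frac2h\,\|\Pi\phi\|^2.\tag{2}$$

By Lemma 3.2, the run is a product of contractions, ending with the projector onto acceptance. Let $\phi_t$ be the vector just before the $t$th application of $R$. Let $\phi$ be the final vector, and put $\rho=\|\phi\|^2$. Summing (2) gives
$$\sum_t\|\Pi\phi_t\|^2\le\frac h2(1-\rho).\tag{3}$$

Now replace every $R$ by $R(I-\Pi)$, and call the corresponding vectors $\psi_t$ and $\psi$. This comparison run is the tensor product of the true run of $\mathcal A$ with a product of contractions on $\mathsf E$. Therefore $\|\psi\|\le1/2$.

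The ranges of $\Pi$ and $I-\Pi$ are orthogonal, so
$$\begin{aligned}\|R\phi_t-R(I-\Pi)\psi_t\|^2&=\|(I-\Pi)(\phi_t-\psi_t)\|^2+\|R\Pi\phi_t\|^2\\&\le\|\phi_t-\psi_t\|^2+\|\Pi\phi_t\|^2.\end{aligned}$$
Every other step applies the same contraction to both runs. By induction and (3), $\|\phi-\psi\|^2\le h(1-\rho)/2$. Thus
$$\sqrt\rho\le\frac12+\sqrt{\frac{h(1-\rho)}2}.$$
If $\rho>1-1/(8h)$, the right side is less than $3/4$ while the left side exceeds $\sqrt{7/8}$. This is a contradiction. $\square$

We can now state Theorem 1.2 formally.

**Theorem 3.4.** *Let $\mathcal A$ be a quantum algorithm that makes $T\le N^2$ queries to an $N$-bit table and $q$ queries to the input $x$. There is a protocol with communication $T\cdot N^{o(1)}$ and $q\cdot N^{o(1)}$ input queries, in which the verifier either rejects or outputs $T\cdot N^{o(1)}$ claims. For every $x$ and $y$, the following hold.*

1. *If $\mathcal A^{x,y}$ accepts with probability at least $2/3$, then the honest prover holding $y$ makes the verifier output claims that are all true for $y$, with probability at least $9/10$.*
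2. *If $\mathcal A^{x,y}$ accepts with probability at most $1/3$, then for every prover, the verifier outputs claims that are all true for $y$ with probability at most $1/10$.*

*Proof.* Reduce the error of $\mathcal A$ to $1/(240h)$ by a majority of $O(\log h)$ runs. The verifier executes the resulting algorithm $24h$ times in sequence, using the lookup protocol for table queries. It rejects if any lookup or any execution rejects. Otherwise it outputs the recorded claims. The resource bounds are immediate, and Item 1 follows from a union bound.

For Item 2, consider first the refereed execution for $y$. After each of the $24h$ executions, regard its registers as part of $\mathsf E$. By Lemma 3.3, the final squared norm is at most
$$\bigl(1-1/(8h)\bigr)^{24h}\le e^{-3}.$$

The probability in Item 2 is the final squared norm when only the referee's first projectors are applied. This is because recorded claims are never altered, so testing them at once is the same as testing them at the end.

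Insert the second projectors one at a time, from the last sumcheck to the first. Each insertion changes the final vector by at most the norm of the component it removes. The square of that norm is at most the probability that this sumcheck passes with a true claim and an incorrect asserted value.

Until the end of a sumcheck, the verifier leaves $s$, $a$, and the received messages untouched. The event in question is diagonal in their standard bases. So, to compute its probability, we may measure $s$ and $a$ beforehand and measure each message on arrival. The sumcheck is then classical, and Fact 2.6 bounds the probability by $2\ell/N^6$.

There are at most $N^{2+o(1)}$ sumchecks. The probability in Item 2 is therefore at most
$$\Bigl(e^{-3/2}+N^{2+o(1)}\sqrt{2\ell/N^6}\Bigr)^2\le\frac1{10}.\qquad\square$$

## 4 $\mathsf{QIP}^{\mathsf{dt}}$ Bounds

To use Theorem 3.4, we must hold the prover to one table. Unique witnesses let us do this.

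A *unique witness system* with parameters $(m,w,q_0)$ assigns to each input $x$ sets $W_1(x),\dots,W_m(x)\subseteq\{0,1\}^w$, each of size at most one. It comes with a $q_0$-query quantum checker that, given $(j,\omega)$, decides whether $\omega\in W_j(x)$ with error at most $1/3$. We view a string $y\in\{0,1\}^{mw}$ as $m$ rows $y^{(1)},\dots,y^{(m)}$.

**Theorem 4.1.** *Fix a logspace-uniform NC predicate $G$. Given a unique witness system, put $N=mw$. Let $F(x)=1$ if and only if some $y$ has $G(y)=1$ and $y^{(j)}\in W_j(x)$ for all $j$. Then $F$ has a quantum interactive protocol with*
$$c=w\sqrt m\cdot N^{o(1)}\qquad\text{and}\qquad q=q_0\sqrt m\cdot N^{o(1)}.$$

*Proof.* Let $D=\lceil w\sqrt m\rceil$. Choose distinct $\gamma_1,\dots,\gamma_N\in\mathbb F$, and define the checksum
$$H(y)=\Bigl(\sum_i y_i\gamma_i^{\,t}\Bigr)_{0\le t<2D}.$$
Any $2D$ columns of this Vandermonde matrix are independent. Hence distinct bit strings within distance $2D$ have different checksums.

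Let $\mathcal A^{x,y}$ be the algorithm from Theorem 2.4 that decides whether $y^{(j)}\in W_j(x)$ for all $j$. It makes $O(w\sqrt m)$ table queries and $O(q_0\sqrt m)$ input queries. The protocol has three phases.

1. The prover sends a classical checksum $\eta$.
2. The parties run the protocol of Theorem 3.4 for $\mathcal A$. Unless it rejects, the verifier obtains a list $\mathcal C$ of claims.
3. The parties run the protocol of Theorem 2.7, with distance $D$, for the language
$$\mathcal L=\bigl\{((\eta,\mathcal C),y):H(y)=\eta,\ G(y)=1,\ \text{and all claims in $\mathcal C$ are true for }y\bigr\}.$$
To answer a final query to a bit in row $j$, the verifier asks the prover for that row. It rejects unless the checker confirms that the row lies in $W_j(x)$. The checker is repeated $O(\log N)$ times, so that the probability of any error in these row tests is at most $1/20$.

The language $\mathcal L$ is in logspace-uniform NC, with a description of $\mathbb F$ included in the explicit input. Phase 1 sends $O(D\log N)$ bits. Phase 2 has the stated cost by Theorem 3.4. Phase 3 sends $D\cdot N^{o(1)}$ bits and tests $\sqrt m\cdot N^{o(1)}$ rows. This gives the resource bounds.

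Let $y^*$ be the table whose $j$th row is the element of $W_j(x)$, or $0^w$ if that set is empty. If $F(x)=1$, the honest prover uses $y^*$ throughout. It is accepted with probability at least $9/10-1/20$.

Suppose $F(x)=0$, and condition on $\eta$. Call Phase 2 *successful* if it does not reject and some $y$ within distance $D$ of $y^*$ has $((\eta,\mathcal C),y)\in\mathcal L$.

At most one string $y$ within distance $D$ of $y^*$ has $H(y)=\eta$ and $G(y)=1$, and it is determined before Phase 2 begins. If there is none, Phase 2 cannot be successful. If there is one, then $F(x)=0$ implies that some row $y^{(j)}$ is not in $W_j(x)$. So $\mathcal A^{x,y}$ accepts with probability at most $1/3$. By Theorem 3.4, Phase 2 is successful with probability at most $1/10$.

Now suppose Phase 2 is not successful and the verifier reaches Phase 3. If it accepts and no row test errs, then every supplied row agrees with $y^*$. The proof of proximity has then accepted $y^*$, which happens with probability at most $1/20$. Its soundness applies to our quantum prover because all messages in this phase are classical.

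The total acceptance probability is at most $1/10+1/20+1/20=1/5$. $\square$

All the objects in Section 3 can be computed in time polynomial in $N$, since $2^k=O(N^2)$. The verifier therefore runs in polynomial time apart from its calls to the checker. The honest prover runs in polynomial time given $y^*$.

### 4.1 The $\mathsf{QIP}^{\mathsf{dt}}$ Complexity of Batch Verification

Say that $f$ has *unique witnesses* of length $w$ and cost $q_0$ if some $q_0$-query checker behaves as follows. On each true input, it accepts one string in $\{0,1\}^w$ with probability at least $2/3$. It accepts every other string, and every string on a false input, with probability at most $1/3$.

**Corollary 4.2.** *If $f$ has unique witnesses of length $w$ and cost $q_0$, then $\mathsf{AND}_m\circ f^m$ has a quantum interactive protocol with communication $w\sqrt m\,(mw)^{o(1)}$ and $q_0\sqrt m\,(mw)^{o(1)}$ queries.*

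*Proof.* Apply Theorem 4.1 with $W_j$ the set of valid witnesses for $x_j$, and with $G$ identically true. $\square$

This proves Theorem 1.1. We now show that it is tight for $\mathsf{UOR}_n$, which has $w=\lceil\log_2n\rceil$ and $q_0=1$. Fact 2.5 gives $q=\Omega(\sqrt m)$. For communication, we follow Razborov's strategy [Raz03] of extracting a low-degree polynomial from a protocol.

For $t\in[n]^m$ and $z\in\{0,1\}^m$, let $x(t,z)$ be the following input. Its $j$th block is zero if $z_j=0$, and has a single $1$ in position $t_j$ if $z_j=1$. For a vector $\phi$ depending on $t$, write $\|\phi\|_*=(\mathbb E_t\|\phi\|^2)^{1/2}$, with $t$ uniform. The next lemma is a higher-order hybrid argument of the kind used in [AKV26].

**Lemma 4.3.** *Let $\phi(t,z)$ be obtained from a fixed unit vector by fixed contractions and $q$ queries to $x(t,z)$. Write its multilinear expansion as $\sum_{S\subseteq[m]}\phi_S\prod_{j\in S}z_j$. Then*
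$$\|\phi_S\|_*\le(2q/\sqrt n)^{|S|}.$$

*Proof.* The query operator is $I+\sum_jz_j\Delta_{j,t_j}$. Here $\Delta_{j,i}$ has norm at most $2$ and is supported on query index $(j,i)$. A query therefore replaces $\phi_S$ by
$$\Bigl(I+\sum_{j\in S}\Delta_{j,t_j}\Bigr)\phi_S+\sum_{j\in S}\Delta_{j,t_j}\,\phi_{S\setminus\{j\}}.$$
The operator in parentheses is itself a query operator, so it is unitary. The vector $\phi_{S\setminus\{j\}}$ does not depend on $t_j$, so
$$\|\Delta_{j,t_j}\phi_{S\setminus\{j\}}\|_*\le\frac2{\sqrt n}\,\|\phi_{S\setminus\{j\}}\|_*.$$
The lemma follows by induction on $q$, using $q^{|S|}+|S|\,q^{|S|-1}\le(q+1)^{|S|}$. $\square$

**Theorem 4.4.** *Consider protocols for $\mathsf{AND}_m\circ\mathsf{UOR}_n^m$.*

1. *Every quantum interactive protocol with $q\le\sqrt n/(4m)$ queries communicates $\Omega(\sqrt m)$ qubits.*
2. *Every QMA protocol with at most $m$ witness qubits makes $\Omega(\sqrt n/m)$ queries.*

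Item 2 is a weak analog of the bound of [BJK26] for this partial function. We include it for comparison.

*Proof.* **(Part 1)** Run the honest prover for $x(t,1^m)$ against the verifier with input $x(t,z)$, and purify both parties. Let $\Phi(t,z)$ be the accepting part of the final state. Then $\|\Phi(\cdot,z)\|_*^2$ is at least $2/3$ for $z=1^m$, and at most $1/3$ otherwise.

Expand each of the $c$ transmitted qubits in the standard basis. This writes $\Phi$ as a sum of $2^c$ tensor products. In each, the prover's factor has norm at most one and is independent of $z$. The verifier's factor has the form in Lemma 4.3. Hence $\|\Phi_S\|_*\le2^c(2q/\sqrt n)^{|S|}$, and
$$\sum_{|S|>c+6}\|\Phi_S\|_*\le2^c\sum_{i>c+6}\Bigl(\frac{2qm}{\sqrt n}\Bigr)^i\le\frac1{64}.$$

Delete these terms from $\Phi$. The squared $*$-norm of what remains is a real polynomial in $z$ of degree at most $2c+12$. It is within $1/30$ of $\|\Phi(\cdot,z)\|_*^2$, so it approximates $\mathsf{AND}_m$ to within $0.4$. Theorem 2.3 gives $c=\Omega(\sqrt m)$.

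**(Part 2)** By in-place amplification [MW05], reduce both errors to $2^{-4m-4}$ using $q'=O(qm)$ queries and the same witness length. Supply half of a maximally entangled state as the witness, and let $\phi(t,z)$ be the accepting part of the final state.

Then $\|\phi(\cdot,1^m)\|_*\ge2^{-(m+1)/2}$, and $\|\phi(\cdot,z)\|_*\le2^{-2m-2}$ for every other $z$. The top coefficient $\phi_{[m]}$ is an alternating sum of these $2^m$ vectors, so $\|\phi_{[m]}\|_*\ge2^{-m-1}$. Lemma 4.3 gives $q'\ge\sqrt n/8$. $\square$

### 4.2 $\mathsf{QIP}^{\mathsf{dt}}$ Bounds for Natural Functions

*Proof of Theorem 1.3.* Apply Theorem 4.1 with $m=n$, $w=q_0=1$, $W_j(x)=\{x_j\}$, and $G=f$. This gives total cost $n^{1/2+o(1)}$.

The three named functions are in logspace-uniform NC, and Fact 2.5 gives their lower bounds.

- For parity, each of the $n$ bits is a sensitive block.
- For surjectivity, take a true input in which $L/2-1$ values appear exactly once. Changing any one of those entries makes the input false.
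- For $k$-element distinctness, take a list of distinct values and form $\lfloor L/k\rfloor$ disjoint groups of $k$ entries. Making the entries of any one group equal makes the input false.

In each case, the lower bound is $\Omega(\sqrt{n/\log n})$. $\square$

## 5 Query/Communication Tradeoffs for Proofs of Proximity

A quantum interactive proof of $\varepsilon$-proximity for a property of $n$-bit strings must accept inputs that have the property. It must reject inputs that are *$\varepsilon$-far*, meaning at distance more than $\varepsilon n$ from every string with the property.

We use the protocol of Rothblum and Rothblum, in the form that Wood extracted from it.

**Theorem 5.1** ([RR20, Woo26]). *For every logspace-uniform NC property and every $\varepsilon\ge n^{-2/3}$, there is a classical protocol with communication $\widetilde O(\varepsilon n)$ and no input queries. Its polynomial-time verifier either rejects or outputs $\mathrm{polylog}(n)$ parity constraints, each on $\widetilde O(1/\varepsilon)$ input bits.*

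1. *If the input has the property, the honest prover produces constraints that all hold.*
2. *If the input is $\varepsilon$-far, then for every prover, with probability $\Omega(1)$ the verifier rejects or some constraint fails.*

**Theorem 5.2.** *For every logspace-uniform NC property and every $n^{-2/3}\le\varepsilon\le1$, there is a quantum interactive proof of $\varepsilon$-proximity with a polynomial-time verifier and*
$$c=\varepsilon\, n^{1+o(1)},\qquad q=\varepsilon^{-1/2}\,n^{o(1)}.$$
*In particular, total cost $n^{1/3+o(1)}$ suffices for every $\varepsilon\ge n^{-2/3}$.*

*Proof.* Repeat the protocol of Theorem 5.1 a constant number of times, so that the probability in its second item is at least $9/10$. Verify each resulting constraint with the parity protocol of Theorem 1.3. Repeating each verification $O(\log n)$ times makes their total error at most $1/10$.

These verifications use $\varepsilon^{-1/2}n^{o(1)}$ queries and as many qubits of communication. The stated bounds follow because $\varepsilon^{-1/2}\le\varepsilon n$. For the last assertion, take $\varepsilon=n^{-2/3}$. That protocol is also sound for every larger proximity parameter. $\square$

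Theorem 5.2 achieves $q^2c=n^{1+o(1)}$ all the way down to $c=n^{1/3+o(1)}$. Previously, this tradeoff was known only for $c\ge\sqrt n$ [Woo26].

Assume that logspace-uniform NC contains a pseudorandom generator secure against quantum algorithms running in time $2^{o(\lambda)}$, where $\lambda$ is the seed length. Wood shows that some property in the class then has no polynomial-time verifier of total cost $o(n^{1/3})$. Under that assumption, the exponent in Theorem 5.2 is optimal. The improvement concerns queries and communication only. Wood's verifier also runs in time $\widetilde O(n^{2/5})$, whereas we claim only polynomial time.
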